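\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\BPR}{BP_{\mathbb R}}
\newcommand{\tE}{\widetilde E}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
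\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The Segal conjecture for relative norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Segal conjecture, norms, Real bordism, Singer construction, geometric fixed points}

\begin{abstract}
We prove the Segal conjecture for the norm of Real bordism to an arbitrary finite group. More generally, we construct a class of equivariant spectra that satisfy the Segal conjecture and is closed under smash products and all norms, and we give a criterion in Borel cohomology for a $C_p$-spectrum to belong to it. We also show that norms do not preserve the Segal conjecture in general, even for bounded below spectra of finite type.
\end{abstract}

\maketitle

\section{Introduction}

The Segal conjecture is one of the few general tools for computing homotopy fixed points of connective spectra. Let $G$ be a finite group and let $I$ be the augmentation ideal of its Burnside ring. We say that a genuine $G$-spectrum $X$ \emph{satisfies the Segal conjecture} if the natural map
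\[
X^\wedge_I\longrightarrow F(EG_+,X)
\]
is an equivalence. For the sphere spectrum this is Carlsson's theorem \cite{Carlsson}, which rests on work of Lin \cite{Lin}, Gunawardena \cite{Gun} and Adams--Gunawardena--Miller \cite{AGM}.

The sphere is the simplest example of a Hill--Hopkins--Ravenel norm \cite{HHR}, and the theorem is now known for the norm $N_e^GB$ of any bounded below spectrum $B$. The case $G=C_p$ is due to Lun\o e-Nielsen--Rognes \cite{LNR} and Nikolaus--Scholze \cite{NS}. Bergsaker--Rognes \cite{BR} treated all finite groups when $B$ has finite type, and Nikolaus \cite{Nikolaus} recently removed that hypothesis. In another direction, Subramanian \cite{Sub} has extended Carlsson's theorem to certain large spectra with trivial action.

Many of the norms that occur in practice start from a nontrivial subgroup, and for these much less is known. The main example is
\[
MU^{((G))}=N_{C_2}^G\MUR,
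\]
where $\MUR$ is the Real bordism spectrum. Hu--Kriz \cite{HuKriz} showed that $\MUR$ is cofree, and Carrick \cite{Carrick} showed the same for $MU^{((G))}$ when $G$ is a cyclic $2$-group. These results leave two questions open. Does $MU^{((G))}$ satisfy the Segal conjecture for every $G$, beginning with $G=C_2\times C_2$? And do norms preserve the Segal conjecture for bounded below spectra in general? We answer both.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $C\subset G$ be a subgroup of order $2$. Then $N_C^G\MUR$ and $N_C^G\BPR$ satisfy the Segal conjecture, as does any finite smash product of such spectra, with $C$ allowed to vary. In particular,
\[
\pi_*\big((N_C^G\MUR)^{hG}\big)\cong\big(\pi_*^GN_C^G\MUR\big)^\wedge_I,
\]
and these groups vanish in negative degrees.
\end{theorem}

Unlike in the cyclic case, the completion is needed. If $K$ is a subgroup of order $2$ in $C_2\times C_2$ other than $C$, then the restriction of $N_C^{C_2\times C_2}\MUR$ to $K$ is $N_e^KMU$, whose geometric fixed points are not $2$-complete.

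Theorem~\ref{thm:main} is not an instance of a formal principle about norms. In Section~\ref{sec:counter} we prove the following.

\begin{theorem}\label{thm:counter}
For every prime $p$ there is a connective $C_p$-spectrum $X$ of finite type that satisfies the Segal conjecture, such that $N_{C_p}^GX$ does not satisfy it for either group $G$ of order $p^2$.
\end{theorem}

We therefore look for a stronger property that norms do preserve. In Section~\ref{sec:tame} we define \emph{tame} $G$-spectra. Roughly, these are the spectra that can be approximated, after smashing with $N_e^GH\F_p$, by spectra built from norms out of the trivial group.

\begin{theorem}\label{thm:tame}
For every finite group $G$, the tame $G$-spectra form a thick subcategory. It contains the finite $G$-spectra, and it contains $N_e^GB$ whenever $B$ has finite type at every prime. Tameness is preserved by smash products, restriction, induction and all norms $N_K^G$. Every tame $G$-spectrum satisfies the Segal conjecture.
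\end{theorem}

The main work is to recognize tame spectra. We say that a $C_p$-spectrum $X$ has \emph{Singer type} if passage to geometric fixed points identifies its localized Borel cohomology with the span of the total Steenrod powers of the classes in $H^*(\Phi^{C_p}X;\F_p)$; see Definition~\ref{def:singer}. Section~\ref{sec:criterion} is devoted to the following result.

\begin{theorem}\label{thm:criterion}
Let $X$ be a $C_p$-spectrum of Singer type whose underlying spectrum has finite type at every prime. Then $X$ is tame. Consequently $N_{C_p}^GX$ satisfies the Segal conjecture for every finite group $G\supset C_p$.
\end{theorem}

For $\MUR$ the hypothesis is a short calculation with Chern classes, which we carry out in Section~\ref{sec:examples} together with an example at every prime.

Conditions of this kind have appeared before. For spaces at $p=2$, the relevant identity is the conjugation equation of Hausmann--Holm--Puppe \cite{HHP}, in the form found by Franz--Puppe \cite{FP}. Lun\o e-Nielsen and Rognes \cite{LNR2} proved the Segal conjecture for $THH(MU)$ by identifying its continuous homology with a Singer construction and running an Adams spectral sequence. The new step here is to realize such an algebraic identification by an actual map of equivariant spectra, out of a wedge of representation spheres whose dimensions tend to infinity. We can apply norms to this map. As a result, the only input we need about groups other than $C_p$ is the theorem of Bergsaker--Rognes.

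We do not claim that tameness is necessary for all norms of a spectrum to satisfy the Segal conjecture, and our cohomological criterion concerns only groups of prime order.

\section{Norms and cofree spectra}\label{sec:prelim}

We work in the $\infty$-category $\Sp^G$ of genuine $G$-spectra. Given a prime $p$, we write $H=H\F_p$, and all homology and cohomology has $\F_p$ coefficients.

\subsection{Finite type and norms}

A $G$-spectrum $X$ is \emph{$n$-connective} if $X^K$ is $n$-connective for every subgroup $K$. By isotropy separation, it is equivalent to ask this of every $\Phi^KX$. We write $\tau_{\leq n}$ for the associated Postnikov truncation.

\begin{definition}
A $G$-spectrum $X$ has \emph{finite type at $p$} if it is bounded below and $H_i(\Phi^KX)$ is finite for all $i$ and $K$.
\end{definition}

Equivalently, $X$ is bounded below and all the groups $\pi_i^K(X/p)$ are finite.

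The norm $N_K^G$ is symmetric monoidal and transitive in $K$. It satisfies
\begin{equation}\label{eq:coset}
\res^G_LN_K^GX\simeq\bigwedge_{g\in L\backslash G/K}N^L_{L\cap gKg^{-1}}\res(c_gX),
\qquad
\Phi^GN_K^GX\simeq\Phi^KX,
\end{equation}
where $c_g$ denotes conjugation \cite[Appendices A and B]{HHR}. Thus $\Phi^LN_K^GX$ is a smash product of at least one and at most $[G:K]$ geometric fixed point spectra of $X$. In particular, norms preserve finite type.

We also need the distributive law. Call a $G$-spectrum \emph{properly induced from} a collection of equivariant spectra if it is a finite wedge of spectra $\Ind_L^GZ$, where $L\neq G$ and $Z$ is a smash product of norms of restrictions of conjugates of members of the collection.

\begin{lemma}\label{lem:distributive}
Let $K\subset G$.
\begin{enumerate}
\item If $X'\to X\to X''$ is a cofiber sequence of $K$-spectra, then $N_K^GX$ has a finite filtration whose subquotients are $N_K^GX'$, $N_K^GX''$, and spectra properly induced from $\{X',X''\}$.
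\item If $J$ is a proper subgroup of $K$ and $Y$ is a $J$-spectrum, then $N_K^G\Ind_J^KY$ is properly induced from $\{Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the distributive law and the associated filtration of an indexed smash product \cite[\S A.3 and Appendix B]{HHR}. In (1), the summands of the subquotients are indexed by the subsets of $G/K$, and only the empty and full subsets are fixed by $G$. In (2), the summands are indexed by the sections of $G/J\to G/K$, and no section is fixed by $G$.
\end{proof}

\subsection{Reduction to $p$-groups}

\begin{definition}
Let $G$ be a $p$-group. A $G$-spectrum $X$ is \emph{$p$-cofree} if $X/p\to F(EG_+,X/p)$ is an equivalence, that is, if $F(\tE G,X/p)\simeq0$.
\end{definition}

The $p$-cofree spectra form a thick subcategory. The property is preserved by restriction and by induction, since induction agrees with coinduction. The next theorem is our input about general $p$-groups.

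\begin{theorem}[Bergsaker--Rognes \cite{BR}]\label{thm:BR}
If $G$ is a finite $p$-group and $B$ is a spectrum of finite type at $p$, then $N_e^GB$ is $p$-cofree.
\end{theorem}

The statement in \cite{BR} concerns $G$-fixed points. It applies to every subgroup $K$ because $\res^G_KN_e^GB\simeq N_e^K(B^{\wedge[G:K]})$.

The following reduction goes back to May--McClure \cite{MM}. We include a proof of the form that we use.

\begin{proposition}\label{prop:reduction}
Let $X$ be a $G$-spectrum. If $\res^G_LX$ is $p$-cofree for every prime $p$ and every $p$-subgroup $L$, then $X$ satisfies the Segal conjecture. Conversely, if $G$ is a $p$-group and $X$ satisfies the Segal conjecture, then $X$ is $p$-cofree.
\end{proposition}

\begin{proof}
By definition $X^\wedge_I=F(K(I),X)$, where $K(I)$ is the smash product of the fibers of the maps $\bS\to\bS[1/a]$, as $a$ runs through a finite set of generators of $I$ \cite{GM}. We must show that $F(Z,X)\simeq0$ for $Z=\tE G\wedge K(I)$.

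By Dress's description of the prime ideals of the Burnside ring \cite{Dress}, a prime $p$ divides the $L$-degree of every element of $I$ if and only if $L$ is a $p$-group. Hence $\Phi^LZ\simeq0$ unless $L$ is a nontrivial $p$-group for some $p$. In that case $\Phi^LZ$ lies in the localizing subcategory generated by $\bS/p$.

Filtering by families of subgroups, we see that $Z$ lies in the localizing subcategory generated by the spectra $\Ind_L^G(\tE\cP_L\wedge\Phi^LZ)$, where $\cP_L$ is the family of proper subgroups of $L$. So it suffices to show that $F(\tE\cP_L,\res^G_LX/p)\simeq0$ for each nontrivial $p$-subgroup $L$. This holds because $\res^G_LX/p$ is cofree and $\tE\cP_L$ is nonequivariantly contractible.

If $G$ is a $p$-group, then every degree of an element of $I$ is divisible by $p$. Hence $K(I)/p\simeq\bS/p$, which gives the converse.
\end{proof}

\section{Tame equivariant spectra}\label{sec:tame}

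Until Definition~\ref{def:tame}, all groups are finite $p$-groups and finite type means finite type at $p$.

\subsection{Approximation by norms}

\begin{definition}\label{def:T}
A $G$-spectrum $X$ of finite type is \emph{approximable} by a class of $G$-spectra if, for every $n$, the map $X\to\tau_{\leq n}X$ factors through a member of the class.

Let $\cT_G$ be the smallest thick subcategory of the $G$-spectra of finite type such that
\begin{enumerate}
\item it contains the \emph{generators} $\Ind_K^GN_e^KB$, for all $K\subset G$ and all spectra $B$ of finite type, and
\item it contains every $G$-spectrum of finite type that is approximable by it.
\end{enumerate}
\end{definition}

Taking $B=\bS$ shows that $\cT_G$ contains all finite $G$-spectra.

\begin{proposition}\label{prop:Tcofree}
Every object of $\cT_G$ is $p$-cofree.
\end{proposition}

\begin{proof}
The generators are $p$-cofree by Theorem~\ref{thm:BR}. It remains to show that $X$ is $p$-cofree if it is approximable by $p$-cofree spectra.

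Write $\Delta(Y)=F(\tE G,Y/p)$, so that $\Delta(X)\simeq\lim_n\Delta(\tau_{\leq n}X)$. At each subgroup, $(\tau_{\leq n}X)/p$ has finitely many nonzero homotopy groups, all finite. The homotopy fixed point spectral sequence then shows that the groups $\pi_i^K\Delta(\tau_{\leq n}X)$ are finite. Therefore
\[
\pi_i^K\Delta(X)\cong\lim_n\pi_i^K\Delta(\tau_{\leq n}X).
\]
By hypothesis each map $\Delta(X)\to\Delta(\tau_{\leq n}X)$ is null, so this group vanishes.
\end{proof}

Call a functor $\Psi\colon\Sp^K\to\Sp^G$ \emph{continuous} if it preserves finite type and, for each $X$ of finite type, the connectivity of the fiber of $\Psi(X)\to\Psi(\tau_{\leq m}X)$ tends to infinity with $m$. We do not require $\Psi$ to be exact.

\begin{lemma}\label{lem:continuous}
Restriction, induction, smash product with a spectrum of finite type, and norms are continuous. If $\Psi$ is continuous and $X$ is approximable by spectra $Y$ with $\Psi(Y)\in\cT_G$, then $\Psi(X)\in\cT_G$.
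\end{lemma}

\begin{proof}
Continuity is clear for the first three functors. Suppose $X$ is $b$-connective with $b\leq0$. By \eqref{eq:coset}, the fiber of $N_K^GX\to N_K^G\tau_{\leq m}X$ is $\big(m+1+([G:K]-1)b\big)$-connective.

For the last statement, fix $n$. For large $m$, the truncation map of $\Psi(X)$ factors as
\[
\Psi(X)\to\Psi(Y)\to\Psi(\tau_{\leq m}X)\to\tau_{\leq n}\Psi(\tau_{\leq m}X)\simeq\tau_{\leq n}\Psi(X)
\]
with $\Psi(Y)\in\cT_G$.
\end{proof}

\begin{proposition}\label{prop:Tclosed}
The categories $\cT_G$ are preserved by restriction, induction, smash products and norms.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:continuous} and minimality, an exact continuous functor carries $\cT_K$ into $\cT_G$ as soon as it carries the generators into $\cT_G$. Induction takes generators to generators. By the double coset formula, a restriction of a generator is a finite wedge of generators. So is the smash product of two generators, because $N_e^KB\wedge N_e^KB'\simeq N_e^K(B\wedge B')$. Applying this in one variable at a time proves the claim for smash products.

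For norms we induct on $|G|$. By the inductive hypothesis and the previous paragraph, any $G$-spectrum properly induced from objects of the categories $\cT$ lies in $\cT_G$. Fix $K\subset G$ and put
\[
\cU=\{X\in\cT_K : N_K^GX\in\cT_G\}.
\]
This class is closed under retracts. It is closed under shifts, since $N_K^G\Sigma^{\pm1}X\simeq S^{\pm\mathbb R[G/K]}\wedge N_K^GX$. It is closed under extensions by Lemma~\ref{lem:distributive}(1), and under approximation by Lemma~\ref{lem:continuous}.

Finally, $\cU$ contains each generator $\Ind_J^KN_e^JB$. For $J=K$ this follows from transitivity of norms, and for $J\neq K$ it follows from Lemma~\ref{lem:distributive}(2). Thus $\cU=\cT_K$.
\end{proof}

\subsection{Descent to the sphere}

Write $R_G=N_e^GH$. This is a commutative ring $G$-spectrum, and it lies in $\cT_G$.

\begin{definition}
A $G$-spectrum $X$ of finite type is \emph{$p$-tame} if $R_G\wedge X\in\cT_G$.
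\end{definition}

\begin{proposition}\label{prop:ptame}
The $p$-tame $G$-spectra form a thick subcategory containing $\cT_G$. They are preserved by restriction, induction, smash products and norms, and they are $p$-cofree.
\end{proposition}

\begin{proof}
The closure properties follow from Proposition~\ref{prop:Tclosed} and three observations:
\begin{itemize}
\item $\res^G_KR_G\simeq R_K^{\wedge[G:K]}$, which has $R_K$ as a retract;
\item $R_G\wedge X\wedge Y$ is a retract of $(R_G\wedge X)\wedge(R_G\wedge Y)$;
\item $R_G\wedge N_K^GX\simeq N_K^G(R_K\wedge X)$.
\end{itemize}

Let $X$ be $p$-tame and let $\bar R$ be the fiber of $\bS\to R_G$. The cofiber of $X\wedge\bar R^{\wedge s}\to X$ lies in the thick subcategory generated by the spectra $X\wedge R_G^{\wedge j}$ with $j\geq1$. It is therefore $p$-cofree by Proposition~\ref{prop:Tcofree}. Since $F(\tE G,-)$ preserves limits, it suffices to show that
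\[
\lim_s\,(X/p)\wedge\bar R^{\wedge s}\simeq0.
\]

The spectrum $\bar R$ is connective, so this tower is uniformly bounded below. Geometric fixed points commute with limits of such towers, because $\tE\cP_K$ has a model with finite skeleta. Applying $\Phi^K$ gives the canonical Adams tower of $\Phi^KX/p$ with respect to the connective ring spectrum $H^{\wedge[G:K]}$. This ring spectrum has $\pi_0=\F_p$, so the limit vanishes by \cite[Theorem 6.6]{Bousfield}.
\end{proof}

\begin{definition}\label{def:tame}
Let $G$ be any finite group. A $G$-spectrum is \emph{tame} if, for every prime $p$, its restriction to each $p$-subgroup is $p$-tame.
\end{definition}

For the trivial subgroup, the condition says just that the underlying spectrum has finite type at $p$.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Restrict to a $p$-subgroup, and use \eqref{eq:coset} together with the additive double coset formula. All of the closure statements then follow from Proposition~\ref{prop:ptame}. The last assertion follows from Propositions~\ref{prop:ptame} and~\ref{prop:reduction}.
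\end{proof}

\section{A cohomological criterion for tameness}\label{sec:criterion}

In this section $C=C_p$ and finite type means finite type at $p$. We abbreviate $\Phi=\Phi^C$, $N=N_e^C$ and $R=NH$. Let $\lambda$ be the standard complex line with its $C$-action, and let $t\in H^2(BC)$ be its Euler class.

\subsection{Spectra of Singer type}

Let $H^b=F(EC_+,H)$, which represents Borel cohomology $H_C^*(-)$. Its geometric fixed points are the Tate spectrum $H^t=H^{tC}$, with coefficient ring $\Lambda=H^*(BC)[t^{-1}]$. Multiplication gives a ring map $\mu\colon R\to H^b$, and hence a ring map
\[
\varphi=\Phi\mu\colon H\longrightarrow H^t.
\]
This is the Tate-valued Frobenius. It induces the total Steenrod operation on cohomology \cite[Theorem IV.1.15]{NS}. For example, if $p=2$ and $u$ generates $H^1(BC)$, then $\varphi(y)=\sum_i u^{-i}Sq^iy$.

For a spectrum $Y$, let $S(Y)\subset(H^t)^*(Y)$ be the $\Lambda$-submodule generated by $\varphi(H^*Y)$. Its elements are \emph{finite} sums $\sum e_i\varphi(y_i)$.

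\begin{lemma}\label{lem:Sfree}
The map $\Lambda\otimes H^*(Y)\to S(Y)$ given by $e\otimes y\mapsto e\varphi(y)$ is an isomorphism. Each element of $S(Y)$ induces the zero map on $\pi_kY$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Using $\varphi$ and the product on $H^t$, we obtain a $\Lambda$-linear pairing of $(H^t)^*(Y)$ with $H_*(Y)$. Since $\varphi$ is a ring map, $\langle\varphi(y),b\rangle=\langle y,b\rangle\in\F_p$. This gives injectivity. The second claim holds because $\varphi(y)$ factors through $y$.
\end{proof}

For a $C$-spectrum $X$ and an integer $n$, put
\[
X_n=(X\wedge S^{-n\lambda})_{hC}.
\]
The inclusion $S^0\to S^\lambda$ induces maps $X_{n+1}\to X_n$. Under the Thom isomorphism $H^j(X_n)\cong H_C^{j+2n}(X)$, these induce multiplication by $t$. Define
\[
D(X)=\colim_nH^*(X_n)\cong H_C^*(X)[t^{-1}].
\]
A class in $H^j(X_n)$ is a map $X\wedge S^{-n\lambda}\to\Sigma^jH^b$. Applying $\Phi$ to it defines a natural map
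\[
r\colon D(X)\longrightarrow(H^t)^*(\Phi X).
\]
This map is $\Lambda$-linear and compatible with products. It commutes with the action of the Steenrod algebra $\cA$.

\begin{definition}\label{def:singer}
A $C$-spectrum $X$ has \emph{Singer type} if it has finite type and $r$ is injective with image $S(\Phi X)$.
\end{definition}

By the Thom isomorphism, every virtual representation sphere has Singer type.

\begin{lemma}\label{lem:kunneth}
If $X$ has Singer type and $B$ is a spectrum of finite type, then $NB\wedge X$ has Singer type.
\end{lemma}

\begin{proof}
Let $\rho$ be the real regular representation. A class $y\colon B\to\Sigma^jH$ has an external power
\[
P(y)\colon NB\xrightarrow{Ny}S^{j\rho}\wedge R\xrightarrow{\mu}S^{j\rho}\wedge H^b\simeq\Sigma^{pj}H^b.
\]
Since $\Phi Ny=y$, the class $r(P(y))$ is $\varphi(y)$ times a unit of $\Lambda$.

Choose a homogeneous basis $\{y\}$ of $H^*B$. As a Borel $H$-module, $H\wedge NB$ is the $p$th tensor power over $H$ of $H\wedge B\simeq\bigvee_y\Sigma^{|y|}H$. It is thus the wedge of the modules $H\wedge S^{|y|\rho}$ and an induced module. The induced module contributes only classes annihilated by $t$. Since $X$ is bounded below and $B$ has finite type, we get
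\[
D(NB\wedge X)=\bigoplus_yP(y)\cdot D(X).
\]
The result follows from Lemma~\ref{lem:Sfree} and the multiplicativity of $r$ and $\varphi$.
\end{proof}

Let $\cA(e)$ denote the usual finite sub-Hopf algebras of $\cA$. The class $t^{p^{e+1}}$ is annihilated by all elements of positive degree in $\cA(e)$.

\begin{proposition}\label{prop:free}
If $X$ has Singer type, then $D(R\wedge X)$ is a free $\cA(e)$-module for every $e\geq 1$.
\end{proposition}

\begin{proof}
Put $B=H\wedge\Phi X$. By Lemma~\ref{lem:kunneth}, both $R\wedge X$ and $NB$ have Singer type, and both have geometric fixed points $B$. Hence $D(R\wedge X)\cong S(B)\cong D(NB)$ as $\cA$-modules.

We now use two classical facts about the Singer construction, ignoring suspensions.
\begin{enumerate}
\item The module $D(NB)$ is the Singer construction on $H^*B$ associated to $C_p$ \cite[\S\S3 and 5]{LNR}. It is the direct sum of the submodules $t^iT$ for $i$ modulo $p-1$, where $T$ is the Singer construction associated to $\Sigma_p$.
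\item There is an $(\cA(e),\cA(e-1))$-bimodule $B(e)$, free as a left $\cA(e)$-module, such that $T\cong B(e)\otimes_{\cA(e-1)}H^*B$ as $\cA(e)$-modules \cite[\S2]{AGM}.
\end{enumerate}
Here $H^*B$ is free over $\cA$, hence over $\cA(e-1)$. So $T$ is free over $\cA(e)$. Since $p^{e+1}\equiv1$ modulo $p-1$, multiplication by powers of $t^{p^{e+1}}$ identifies $T$ with each of the other summands as an $\cA(e)$-module.
\end{proof}

\subsection{Lifting classes from geometric fixed points}

For the rest of this section, fix $X$ of Singer type and put $M=R\wedge X$. The underlying spectrum of $M$ is $c$-connective for some $c$, and its homotopy groups are finite $\F_p$-vector spaces. The spectrum $M_n$ is $(c-2n)$-connective and has finite type.

The important point in the next proposition is that $d$ does not depend on $n$.

\begin{proposition}\label{prop:detect}
For every integer $m$ there is a $d\geq0$ with the following property. If $i+2n\leq m$ and $z\in\pi_iM_{n+d}$ has zero mod $p$ Hurewicz image, then $z$ maps to zero in $\pi_iM_n$.
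\end{proposition}

\begin{proof}
We first claim that for each $m$ and each $s\geq1$ there is a $d(m,s)\geq 0$ such that
\begin{equation}\label{eq:ext}
\Ext_{\cA}^{s,s+i}(H^*M_{n+d(m,s)},\F_p)\longrightarrow\Ext_{\cA}^{s,s+i}(H^*M_n,\F_p)
\end{equation}
is zero whenever $i+2n\leq m$.

Choose $e\geq 1$ so that $\cA(e)$ agrees with $\cA$ through degree $s+m-c$. The bar complex shows that restriction from $\cA$ to $\cA(e)$ is an isomorphism on the target of \eqref{eq:ext}. So it suffices to prove the claim over $\cA(e)$.

Over $\cA(e)$, the target is dual to the finite group $\Tor^{\cA(e)}_{s,s+i}(\F_p,H^*M_n)$. The colimit of these groups over $n$ is $\Tor^{\cA(e)}_{s,s+i}(\F_p,D(M))$, which vanishes by Proposition~\ref{prop:free}. Thus a suitable $d$ exists for each pair $(i,n)$.

The Thom class of $p^{e+1}\lambda$ is $\cA(e)$-invariant. It gives isomorphisms of $\cA(e)$-modules
\[
H^*M_{n+p^{e+1}}\cong\Sigma^{-2p^{e+1}}H^*M_n
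\]
that commute with the transition maps. Hence the required $d$ depends only on $i+2n$ and on $n$ modulo $p^{e+1}$. The target vanishes if $i+2n<c-s$, so only finitely many cases occur. This proves the claim.

Now let $T$ be the $m$-truncation of the Borel spectrum underlying $M$. Finite $\F_p[C]$-modules have trivial composition factors. So $T$ is an iterated extension of some number $\ell$ of suspensions of $H$ with trivial action. For every $n$, the spectrum $T_n$ is therefore an iterated extension of $\ell$ modules over $H$, and its homotopy has no nonzero elements of Adams filtration at least $\ell$. Since $\pi_iM_n\cong\pi_iT_n$ for $i+2n\leq m$, the same holds for these groups $\pi_iM_n$.

By the claim, for $i+2n\leq m'$ the map $\pi_iM_{n+d(m',s)}\to\pi_iM_n$ takes elements of Adams filtration at least $s$ to elements of filtration at least $s+1$. Define $d_\ell=0$ and
\[
d_s=d_{s+1}+d(m+2d_{s+1},s)\qquad(s=\ell-1,\dots,1).
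\]
An element of $\pi_iM_{n+d_1}$ with zero Hurewicz image has filtration at least $1$. Its image in $\pi_iM_{n+d_s}$ then has filtration at least $s$, and so its image in $\pi_iM_n$ is zero. Take $d=d_1$.
\end{proof}

For each $n$, isotropy separation gives a cofiber sequence
\[
M_n\longrightarrow(M\wedge S^{-n\lambda})^C\longrightarrow\Phi M.
\]
Its boundary maps $\partial_n\colon\pi_k\Phi M\to\pi_{k-1}M_n$ are compatible as $n$ varies. A class $b\in\pi_k\Phi M$ is induced by a $C$-map $S^{k+n\lambda}\to M$ if and only if $\partial_nb=0$. This always holds for sufficiently negative $n$, since $M_n$ is then highly connective. We need a much better bound.

\begin{proposition}\label{prop:lift}
Fix an integer $m$. For all sufficiently large $k$, every class in $\pi_k\Phi M$ is induced by a $C$-map $S^{k+n\lambda}\to M$ with $k+2n\geq m$.
\end{proposition}

\begin{proof}
Let $d$ be as in Proposition~\ref{prop:detect}. Given $k$, choose $n$ with $k+2n\in\{m,m+1\}$. It suffices to show that, for large $k$, the class $\partial_{n+d}b$ has zero Hurewicz image for every $b\in\pi_k\Phi M$.

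Put $j=k-1+2(n+d)$. By the Thom isomorphism, every class in $H^{k-1}(M_{n+d})$ factors through the map
\[
x_*\colon M_{n+d}\longrightarrow(\Sigma^jH^b)_{n+d}
\]
induced by some $x\in H^j_C(M)$. By naturality,
\[
x_*(\partial_{n+d}b)=\partial_{n+d}(r(x)\circ b).
\]

The integer $j$ is either $m-1+2d$ or $m+2d$, whatever the value of $k$. So only finitely many classes $x$ arise as $k$ varies. By Lemma~\ref{lem:kunneth}, each $r(x)$ lies in $S(\Phi M)$. By Lemma~\ref{lem:Sfree}, they all vanish on $\pi_k\Phi M$ once $k$ is large.
\end{proof}

\subsection{Proof of the criterion}

\begin{lemma}\label{lem:acyclic}
Let $Z$ be an $R$-module of finite type with $\Phi Z\simeq0$ and $D(Z)=0$. Then $Z\in\cT_C$.
\end{lemma}

\begin{proof}
Fix $m$ and let $T=\tau_{\leq m}Z$. Since $\Phi Z\simeq0$, maps from $Z\wedge S^{-n\lambda}$ to $T$ are the same as maps to $F(EC_+,T)$. The latter spectrum is a finite iterated extension of suspensions of $H^b$. Hence $D(Z)=0$ implies that
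\[
\colim_n\,[Z\wedge S^{-n\lambda},T]^C=0.
\]

In particular, the composite $Z\wedge S^{-n\lambda}\to Z\to T$ is null for some $n\geq1$. So $Z\to T$ factors through $F(S(n\lambda)_+,Z)$. The unit sphere $S(n\lambda)$ is a finite free $C$-complex, so this spectrum lies in the thick subcategory generated by $\Ind_e^C\res^C_eZ$, which is a generator of $\cT_C$. Thus $Z$ is approximable by $\cT_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
At primes other than $p$ there is nothing to check beyond the hypothesis on the underlying spectrum. We must show that $M=R\wedge X$ lies in $\cT_C$.

Choose a homogeneous basis $\{b\}$ of $\pi_*\Phi M=H_*(\Phi X)$. It has finitely many elements below any given degree. By Proposition~\ref{prop:lift}, we can realize the elements $b$ by $C$-maps
\[
S^{|b|+n_b\lambda}\longrightarrow M
\]
in such a way that $|b|+2n_b\to\infty$. Extending $R$-linearly gives a map
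\[
f\colon W=\bigvee_bR\wedge S^{|b|+n_b\lambda}\longrightarrow M,
\]
and $\Phi f$ is an equivalence by construction.

The summand indexed by $b$ is $\min(|b|,|b|+2n_b)$-connective, and these numbers tend to infinity. So $W$ has finite type and is approximable by its finite subwedges. Hence $W\in\cT_C$. For the same reason, $D(W)$ and $S(\Phi W)$ are the direct sums of their values on the summands. Lemma~\ref{lem:kunneth} now shows that $W$ has Singer type.

Since $M$ also has Singer type and $\Phi f$ is an equivalence, $f$ induces an isomorphism $D(M)\to D(W)$. The cofiber of $f$ therefore satisfies the hypotheses of Lemma~\ref{lem:acyclic} and lies in $\cT_C$. It follows that $M\in\cT_C$.

The statement about norms follows from Theorem~\ref{thm:tame}.
\end{proof}

\section{Real bordism and odd primary examples}\label{sec:examples}

\subsection{Real bordism}

Let $p=2$, so that $\Lambda=\F_2[u^{\pm1}]$, and let $\sigma$ be the sign representation. We write $BU_{\mathbb R}$ for $BU$ with the action by complex conjugation.

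\begin{proposition}\label{prop:MUR}
The $C_2$-spectra $\Sigma^\infty_+BU_{\mathbb R}$ and $\MUR$ have Singer type.
\end{proposition}

\begin{proof}
Let $x\in H^2_C(\CP^\infty)$ be the Euler class of the tautological Real line bundle. Over the fixed space $\RP^\infty$ this bundle is $\gamma\oplus(\gamma\otimes\sigma)$, where $\gamma$ is the tautological real line bundle. If $w$ generates $H^1(\RP^\infty)$, then
\[
r(x)=w(w+u)=u\,\varphi(w).
\]

The projective bundle theorem gives equivariant Chern classes $c_i$, and
\[
H_C^*(BU_{\mathbb R})=\F_2[u,c_1,c_2,\dots].
\]
By the splitting principle and multiplicativity, $r(c_i)=u^i\varphi(w_i)$, where the $w_i\in H^i(BO)$ are the Stiefel--Whitney classes. So $r$ takes the monomial $\Lambda$-basis of $D(\Sigma^\infty_+BU_{\mathbb R})$ to unit multiples of the classes $\varphi(w^\alpha)$, where $w^\alpha$ runs through the monomials in the $w_i$. Lemma~\ref{lem:Sfree} gives the first claim.

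Next consider a Real bundle of rank $n$ with Thom class $U$. Over the fixed space it has the form $\xi\oplus(\xi\otimes\sigma)$ for a real bundle $\xi$ of rank $n$, with Thom class $U_0$. Then
\[
r(U)=U_0\cdot\sum_iw_i(\xi)u^{n-i}=\sum_iu^{n-i}Sq^iU_0=u^n\varphi(U_0).
\]
Subtracting a trivial Real bundle of rank $n$ removes the factor $u^n$. Passing to the limit over $n$, the Thom classes of $\MUR$ and of $\Phi\MUR=MO$ satisfy $r(U)=\varphi(U_0)$. Thus $r(Uc^\alpha)$ is a unit multiple of $\varphi(U_0w^\alpha)$, and the second claim follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:MUR} applies equally to the $2$-localization of $\MUR$. By Theorem~\ref{thm:criterion}, both $\MUR$ and its $2$-localization are tame. So is $\BPR$, which is a retract of the latter \cite{HuKriz}. Theorem~\ref{thm:tame} now gives the Segal conjecture for their norms and for smash products of their norms.

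By \eqref{eq:coset}, each geometric fixed point spectrum of $N_C^G\MUR$ is a smash product of copies of $MU$ and $MO$. Hence $N_C^G\MUR$ is connective and has finitely generated homotopy groups. The Burnside ring is Noetherian, so the homotopy groups of the completion are the $I$-adic completions of the homotopy groups \cite{GM}.
\end{proof}

\subsection{Classifying spaces of tori}

Now let $p$ be any prime. Let $C_p$ permute the factors of $Y=(\CP^\infty)^p$, and let $\xi$ be the equivariant line bundle $L_1\otimes\dots\otimes L_p$ on $Y$. Its circle bundle is a model for the space $\CP^\infty_{\mu_p}$ of Hahn--Senger--Wilson \cite{HSW}, which is the classifying space of a torus of rank $p-1$.

\begin{corollary}
Let $G$ be a finite group containing $C_p$, and let
\[
Z=\Map_{C_p}(G,\CP^\infty_{\mu_p}).
\]
Then $\Sigma^\infty_+Z$ satisfies the Segal conjecture. Thus $(\Sigma^\infty_+Z)^{hG}$ is the $I$-adic completion of
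\[
\bigvee_{(K)}\Sigma^\infty_+(Z^K)_{hW_GK},
\]
where $K$ runs through the conjugacy classes of subgroups of $G$.
\end{corollary}

\begin{proof}
The spectrum $\Sigma^\infty_+Y=N\Sigma^\infty_+\CP^\infty$ has Singer type by Lemma~\ref{lem:kunneth}. Over the fixed space, $\xi$ is $L^{\otimes p}$ with trivial action. Its first Chern class vanishes modulo $p$, so every Steenrod operation of positive degree vanishes on its Thom class $U_0$. Hence the Thom class $U$ of $\xi$ satisfies $r(U)=U_0=\varphi(U_0)$. By the Thom isomorphism, the Thom spectrum $Y^\xi$ also has Singer type.

The fiber of $\Sigma^\infty_+Y\to Y^\xi$ is $\Sigma^\infty_+\CP^\infty_{\mu_p}$, which is therefore tame. So is its norm $\Sigma^\infty_+Z$. The last statement is the tom Dieck splitting.
\end{proof}

\section{A norm that fails the Segal conjecture}\label{sec:counter}

Again let $C=C_p$. The counterexample comes from interpolating representation spheres $p$-adically, in the spirit of James periodicity.

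Let $\bS_p$ be the $p$-complete sphere. The group of based homotopy classes of maps $BC\to BGL_1(\bS_p)$ is the inverse limit of the corresponding groups for the Postnikov sections of $BGL_1(\bS_p)$. Those are finite abelian $p$-groups, so the limit is a $\Z_p$-module.

Multiplying the class of $S^{\lambda-2}$ by $\alpha\in\Z_p$ defines a Borel $C$-spectrum $E^\alpha$ with underlying spectrum $\bS_p$. These spectra have three properties.
\begin{enumerate}
\item For an integer $n$, the spectrum $E^n$ is the $p$-completion of $S^{n\lambda-2n}$.
\item The $p$-completion of $E^\alpha\wedge E^\beta$ is $E^{\alpha+\beta}$.
\item For each $m$, the equivalence class of the Borel spectrum $\tau_{\leq m}E^\alpha$ is a locally constant function of $\alpha$.
\end{enumerate}
For (3), note that the space of self-maps of $\tau_{\leq m}\bS_p$ is $m$-truncated.

\begin{proposition}\label{prop:baire}
The set of $\alpha\in\Z_p$ with $(E^\alpha)^{tC}/p\simeq0$ contains a countable intersection of dense open sets.
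\end{proposition}

\begin{proof}
Put $A_{i,m}(\alpha)=\pi_i\big((\tau_{\leq m}E^\alpha)^{tC}/p\big)$. These groups are finite. The Tate construction commutes with the limit of the Postnikov tower \cite[Lemma I.2.6]{NS}, so
\[
\pi_i\big((E^\alpha)^{tC}/p\big)\cong\lim_mA_{i,m}(\alpha).
\]

Let $O_{i,m}$ be the set of $\alpha$ for which $A_{i,m'}(\alpha)\to A_{i,m}(\alpha)$ is zero for some $m'\geq m$. This set is open by property (3).

For an integer $n$, the theorem of Lin and Gunawardena gives $(E^n)^{tC}/p\simeq\Sigma^{-2n}\bS/p$. If $-2n>i$, then the tower of finite groups $A_{i,m}(n)$ has limit zero, and so it is pro-zero. Hence $O_{i,m}$ contains every sufficiently negative integer, and it is dense.

If $\alpha$ lies in every $O_{i,m}$, then all of the limits above vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Multiplication by $1-p$ is a homeomorphism of $\Z_p$. By Proposition~\ref{prop:baire} and the Baire category theorem, there is an $\alpha$ such that the Tate spectra of both $E^\alpha$ and $E^{(1-p)\alpha}$ vanish modulo $p$. Let
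\[
X=EC_+\wedge\big(E^\alpha\vee E^{(1-p)\alpha}\big).
\]
This $C$-spectrum is connective and has finite type at every prime. Both $\Phi X$ and $X^{tC}/p$ vanish, so $X$ is $p$-cofree. It satisfies the Segal conjecture by Proposition~\ref{prop:reduction}.

If $G\supset C$ has order $p^2$, then $\res^G_CN_C^GX\simeq X^{\wedge p}$. This has a wedge summand
\[
EC_+\wedge(E^\alpha)^{\wedge(p-1)}\wedge E^{(1-p)\alpha},
\]
which agrees with $EC_+\wedge\bS$ modulo $p$ by property (2). The geometric fixed points of this summand vanish, while its Tate spectrum modulo $p$ is $\bS/p$. So $N_C^GX$ is not $p$-cofree. By Proposition~\ref{prop:reduction}, it does not satisfy the Segal conjecture.
\end{proof}

\end{document}
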